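\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the Sato-Tate Conjecture for non-generic Abelian Surfaces}
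\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Johansson's theorem on the Sato-Tate conjecture for abelian surfaces with extra endomorphisms. It uses the same potential automorphy theorem as the original, but needs neither Weil groups, nor Brauer's theorem, nor the list of Sato-Tate groups and their representations.
\end{abstract}
\maketitle

\section{Introduction}

For an elliptic curve over a number field, the Sato-Tate conjecture predicts that the normalized Frobenius elements are equidistributed in a compact group. This group is ${\rm SU}(2)$ when there is no complex multiplication (CM), and ${\rm U}(1)$ or its normalizer otherwise. The CM case goes back to Hecke. The other case was proved over totally real fields in \cite{HSBT} and \cite{BGHT}, by showing that the symmetric powers of the Tate module are potentially automorphic.

For an abelian surface, Fit\'e, Kedlaya, Rotger and Sutherland \cite{FKRS} found 52 possible groups. They fall into six types $\mathbf{A},\dots,\mathbf{F}$, recalled in \S\ref{sec: cases}, of which $\mathbf{A}$ is the generic one. Johansson \cite{Joh} proved the conjecture for the other five types, with a total reality hypothesis for three of them. The purpose of this paper is to give a simpler proof of his theorem, in the following form.

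\begin{thm}\label{thm: main}
Let $A$ be an abelian surface over a number field $F$, and let $L/F$ be the smallest extension over which all endomorphisms of $A$ are defined. The Sato-Tate conjecture holds for $A$ in the following cases.

1) (Propositions \ref{prop: B} and \ref{prop: CE}) $A$ is of type $\mathbf{B}$ and $L$ is totally real, or $A$ is of type $\mathbf{C}$ or $\mathbf{E}$ and $F$ is totally real.

2) (Proposition \ref{prop: DF}) $A$ is of type $\mathbf{D}$ or $\mathbf{F}$.
\end{thm}

This contains \cite[Theorem 1]{Joh}. The extension assumed there to be totally real is $L$ for type $\mathbf{B}$, is $F$ for type $\mathbf{C}$, and is $F$ or a quadratic extension of $F$ for type $\mathbf{E}$. That $F$ suffices for type $\mathbf{E}$ was first shown by N.~Taylor \cite[Theorem 3.6]{Tay}. He also treated type $\mathbf{B}$ when $L$ is a CM field; this needs stronger automorphy theorems and is not considered here.

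The proof in \cite{Joh} handles types $\mathbf{D}$ and $\mathbf{F}$ through an equidistribution theory for representations of the global Weil group. The other types take six propositions, each based on a matrix presentation of the Sato-Tate group and a list of its irreducible representations; \cite{Tay} proceeds in the same way. Fit\'e and Guitart \cite{FG} give a uniform treatment of type $\mathbf{E}$ and of real multiplication defined over $F$. They compute the Sato-Tate group from a tensor decomposition of the Tate module, and realize one factor in an auxiliary abelian variety.

We never compute the Sato-Tate group. Its irreducible representations all occur in tensor powers of the Tate module, so it is enough to estimate sums of Frobenius traces on the constituents of these powers. Such estimates are linear in the character. Inclusion-exclusion therefore lets us fix a convenient Galois extension $M/F$ and work over the subfields $E$ for which $M/E$ is cyclic. We decompose the tensor powers only after making this reduction, and the decomposition is then easy. For types $\mathbf{D}$ and $\mathbf{F}$ every constituent is induced from a character. For the other types the Clebsch-Gordan formula does nearly all the work.

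The deep inputs are Faltings's theorem, the potential automorphy theorem of \cite{BLGGT} with cyclic descent, and the non-vanishing of automorphic $L$-functions on $\operatorname{Re}s=1$. All of them are used in the earlier proofs. The individual devices also have precedents, and our contribution is their arrangement. Descent by an induction theorem is R.~Taylor's method (see \cite{HSBT}). Reduction to cyclic extensions is familiar from Artin's induction theorem and Deuring's proof of the Chebotarev theorem. Banaszak and Kedlaya \cite[\S 11]{BK} apply it to the Sato-Tate conjecture, with $M$ the field cut out by the component group. The use of Rankin-Selberg $L$-functions is due to Harris \cite{Har}, and that of Asai $L$-functions to N.~Taylor \cite{Tay}. The tensor decomposition for type $\mathbf{E}$ appears in \cite{Tay} and \cite{FG}, and the proof of Proposition \ref{prop: factors} adapts arguments of Ribet \cite[\S 3]{Rib}.

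In \S\ref{sec: criterion} we state the conjecture, prove the criterion just described and collect the analytic input. Section \ref{sec: abelian} deals with types $\mathbf{D}$ and $\mathbf{F}$, and \S\ref{sec: GL2} with types $\mathbf{B}$, $\mathbf{C}$ and $\mathbf{E}$. No result of \cite{Joh}, \cite{Tay}, \cite{FG} or \cite{BK} is used.

\section{The Conjecture and a Criterion}\label{sec: criterion}

Fix any prime $\ell$ and any isomorphism $\Qbar_{\ell}\cong\C$, and use it to identify the two fields. We regard $\Qbar$ as a subfield of $\C$. For a number field $E$ we write $G_{E}=\Gal(\Qbar/E)$. For a finite place $v$ of $E$, $q_{v}$ is its norm and $\Frob_{v}$ is an arithmetic Frobenius. The $\ell$-adic cyclotomic character is denoted by $\chi$. Sums and products over $v$ tacitly omit finitely many places.

\subsection{The Sato-Tate group}

We recall the definitions from \cite[\S 8]{Ser2} and \cite[\S 2.1]{FKRS}. Let $A/F$ be a polarized abelian variety, let $V=V_{\ell}(A)\otimes_{\Q_{\ell}}\C$, and let $\rho:G_{F}\to{\rm GSp}(V)$ be the Galois action. Its similitude character is $\chi$. The Zariski closure $G$ of $\rho(G_{F})$ is reductive and contains the scalars. Thus $G=\C^{\times}G^{1}$, where $G^{1}=G\cap{\rm Sp}(V)$.

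The Sato-Tate group $ST_{A}$ is a maximal compact subgroup of $G^{1}$; in particular it is Zariski dense in $G^{1}$. For almost all $v$, the element $q_{v}^{-1/2}\rho(\Frob_{v})$ is conjugate in $G^{1}$ to an element of $ST_{A}$, and this defines a conjugacy class $s(v)$ of $ST_{A}$.

\begin{conjecture}[Sato-Tate]
The classes $s(v)$, ordered by $q_{v}$, are equidistributed for the image of the Haar probability measure of $ST_{A}$.
\end{conjecture}

\subsection{The strategy of proof}

\begin{defn}
A continuous semisimple $\ell$-adic representation $X$ of $G_{E}$ is \emph{pure of weight} $n\in\mathbb{Z}$ if it is Hodge-Tate above $\ell$ and if, for almost all $v$, it is unramified at $v$ and the eigenvalues of
\[
X_{v}=q_{v}^{-n/2}X(\Frob_{v})
\]
have absolute value $1$. We then let $m(X)$ be the multiplicity of $\chi^{n/2}$ in $X$, with $m(X)=0$ for odd $n$. We call $X$ \emph{good} if
\[
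\Delta_{X}(x):=\sum_{q_{v}\leq x}\tr X_{v}-m(X)\frac{x}{\log x}=o\Big(\frac{x}{\log x}\Big).
\]
\end{defn}

With this convention $V$ has weight $1$. Purity is preserved by subrepresentations, tensor products, restriction and induction. Direct sums of good representations of the same weight are good, and so are their twists by powers of $\chi$.

\begin{lem}\label{lem: induction}
1) If $E'/E$ is finite and $Y$ is a good representation of $G_{E'}$, then $\Ind_{G_{E'}}^{G_{E}}Y$ is good.

2) Let $M/F$ be a finite Galois extension and let $X$ be a pure representation of $G_{F}$. If $X|_{G_{E}}$ is good for every intermediate field $E$ with $M/E$ cyclic, then $X$ is good.
\end{lem}

\begin{proof}
1) We have $m(\Ind Y)=m(Y)$ by Frobenius reciprocity. For almost all $v$, the trace of $(\Ind Y)_{v}$ is the sum of $\tr Y_{w}$ over the places $w\mid v$ with $q_{w}=q_{v}$. Only $O(\sqrt{x})$ other places $w$ have $q_{w}\leq x$. Hence $\Delta_{\Ind Y}=\Delta_{Y}+O(\sqrt{x})$.

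2) The group $\Gamma=\Gal(M/F)$ is the union of its cyclic subgroups $H$, and their intersections are cyclic. By inclusion-exclusion, the constant function $1$ on $\Gamma$ is an integral combination of the indicator functions of these subgroups. Averaging over conjugation gives $1=\sum_{H}a_{H}\Ind_{H}^{\Gamma}1$ with $a_{H}\in\Q$. Multiplying by $\tr X$, we get
\[
\tr X=\sum_{H}a_{H}\tr X_{H},\qquad\text{where }X_{H}=\Ind_{G_{M^{H}}}^{G_{F}}\big(X|_{G_{M^{H}}}\big).
\]
Both terms of $\Delta_{X}$ are linear in the character of $X$, so $\Delta_{X}=\sum_{H}a_{H}\Delta_{X_{H}}$. Each $X_{H}$ is good by 1).
\end{proof}

\begin{prop}\label{prop: criterion}
Suppose that for every $n\geq0$ there is a finite Galois extension $M/F$ with the following property: whenever $F\subseteq E\subseteq M$ and $M/E$ is cyclic, every irreducible $G_{E}$-subrepresentation of $V^{\otimes n}$ is good. Then the Sato-Tate conjecture holds for $A$.
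\end{prop}

\begin{proof}
Let $r$ be a nontrivial irreducible representation of $ST_{A}$. By the Peter-Weyl theorem and the prime ideal theorem, it suffices to show that $\sum_{q_{v}\leq x}\tr r(s(v))=o(x/\log x)$.

As a representation of $ST_{A}$, $V$ is faithful and self-dual. So $r$ is realized on a subspace $X$ of some $V^{\otimes n}$. By Zariski density $X$ is stable under $G^{1}$, and hence under $G=\C^{\times}G^{1}$. It is therefore an irreducible representation of $G_{F}$, pure of weight $n$, with $\tr X_{v}=\tr r(s(v))$. If $G_{F}$ acted on $X$ by a power of $\chi$, then $G$ would act by a power of the similitude character and $r$ would be trivial. Thus $m(X)=0$. Finally, $X$ is good by Lemma \ref{lem: induction}.
\end{proof}

\subsection{The analytic input}

An irreducible pure representation $X$ of $G_{E}$ of dimension $d$ will be called \emph{cuspidal} if there is a cuspidal automorphic representation $\pi_{X}$ of $\GL_{d}(\mathbb{A}_{E})$ whose Satake parameters at almost all $v$ are the eigenvalues of $X_{v}$. Such a $\pi_{X}$ is unitary. A pure character comes from an algebraic Hecke character \cite[Ch.~III, \S\S 1.2, 2.3]{Ser}, so it is cuspidal. An irreducible representation induced from a pure character of a quadratic extension is cuspidal too \cite[Proposition 12.1]{JL}.

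We use the following facts about partial $L$-functions of unitary cuspidal representations $\pi$, $\pi'$ of general linear groups.

\begin{itemize}
\item[(RS)] The Rankin-Selberg function $L(s,\pi\times\pi')$ is meromorphic on $\operatorname{Re}s\geq1$ and has no zero on $\operatorname{Re}s=1$. It has a pole at $1+it$ only if $\pi'\cong\pi^{\vee}\otimes|\det|^{-it}$. See \cite[Proposition 3.6]{JS} and \cite[Theorem 5.2]{Sha}; for $\GL_{1}$ this is due to Hecke.

\item[(As)] If $\pi$ is defined over a quadratic extension $E'$ of $E$, the Asai function $L(s,\pi,\As)$ over $E$ is meromorphic on $\operatorname{Re}s\geq1$ and has no zero on $\operatorname{Re}s=1$. See \cite{FZ} and \cite[Theorem 5.1]{Sha}.
\end{itemize}

On the Galois side, let $S$ be a representation of $G_{E'}$ and let $S^{\sigma}$ be its conjugate by some $\sigma\in G_{E}\setminus G_{E'}$. The tensor induction $\As(S)$ is an extension of $S\otimes S^{\sigma}$ to $G_{E}$. If $S$ is cuspidal, then by definition the Euler factors of $L(s,\pi_{S},\As)$ are $\det(1-\As(S)_{v}q_{v}^{-s})^{-1}$.

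\begin{prop}\label{prop: analytic}
An irreducible pure representation $Y$ of $G_{E}$ is good in each of the following cases.

1) $\dim Y=1$.

2) $Y\cong S\otimes T$, with $S$ and $T$ cuspidal.

3) For some quadratic extension $E'/E$, the restriction $Y|_{G_{E'}}$ is irreducible and isomorphic to $S\otimes S^{\sigma}$, with $S$ cuspidal.
\end{prop}

\begin{proof}
The product $L(s,Y)=\prod_{v}\det(1-Y_{v}q_{v}^{-s})^{-1}$ converges absolutely for $\operatorname{Re}s>1$. Call it \emph{invertible} if it extends to $\operatorname{Re}s\geq1$ without zeros or poles. In that case the Wiener-Ikehara theorem, applied to its logarithmic derivative, gives $\sum_{q_{v}\leq x}\tr Y_{v}=o(x/\log x)$ \cite[Ch.~I, Appendix]{Ser}. So $Y$ is good if $L(s,Y)$ is invertible and $m(Y)=0$.

1) Let $n$ be the weight of $Y$ and $\psi$ its algebraic Hecke character, so that $\pi_{Y}=\psi|\cdot|^{n/2}$. If $\pi_{Y}$ is not of the form $|\cdot|^{it}$, then $m(Y)=0$ and $L(s,Y)$ is invertible. Otherwise $\psi=|\cdot|^{it-n/2}$, and algebraicity forces $it-n/2\in\mathbb{Z}$. Then $Y=\chi^{n/2}$, which is good by the prime ideal theorem.

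In the other two cases we may now assume that $\dim Y>1$, so that $m(Y)=0$. We show that $L(s,Y)$ is invertible.

2) Suppose not. By (RS), $\pi_{T}\cong\pi_{S}^{\vee}\otimes|\det|^{-it}$ for some real $t$. Hence $\dim S=\dim T>1$, and $|\tr S_{v}|^{2}=|\tr T_{v}|^{2}$ for almost all $v$. By the Chebotarev theorem $S\otimes S^{\vee}\cong T\otimes T^{\vee}$. This representation is semisimple and reducible, so
\[
\End_{G_{E}}(S\otimes T)\cong\Hom_{G_{E}}(S\otimes S^{\vee},T\otimes T^{\vee})
\]
has dimension at least $2$. This contradicts the irreducibility of $Y$.

3) Let $\delta$ be the quadratic character of $E'/E$. By Schur's lemma, $Y$ and $Y\otimes\delta$ are $\As(S)$ and $\As(S)\otimes\delta$ in some order. Their $L$-functions are therefore $L(s,\pi_{S},\As)$ and $L(s,\pi_{S}\otimes\tilde{\delta},\As)$, where $\tilde{\delta}$ is any unitary Hecke character of $E'$ that restricts to $\delta$ on the ideles of $E$. By (As), neither has a zero on $\operatorname{Re}s=1$. Their product $L(s,S\otimes S^{\sigma})$ is invertible by the proof of 2), so neither has a pole there.
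\end{proof}

\subsection{The cases}\label{sec: cases}

The type of an abelian surface is determined by its real endomorphism algebra \cite[\S 4]{FKRS}:
\[
\begin{array}{c|cccccc}
\text{type} & \mathbf{A} & \mathbf{B} & \mathbf{C} & \mathbf{D} & \mathbf{E} & \mathbf{F}\\
\hline
\End(A_{\Qbar})\otimes\R & \R & \R\times\R & \R\times\C & \C\times\C & M_{2}(\R) & M_{2}(\C)
\end{array}
\]
Type $\mathbf{C}$ means that $A_{\Qbar}$ is isogenous to the product of an elliptic curve without CM and one with CM. This is all we need from the classification.

For any $A$ put $\cD=\End(A_{\Qbar})\otimes\Qbar$. This algebra acts faithfully on $V$. The group $\Gal(L/F)$ acts faithfully on $\cD$ through the first factor, and $\sigma(d)=\rho(\sigma)d\rho(\sigma)^{-1}$. Faltings's theorem \cite{Fal} says that for every finite extension $E/L$, the $G_{E}$-module $V$ is semisimple and
\begin{equation}\label{eq: Faltings}
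\End_{G_{E}}(V)=\cD\otimes_{\Qbar}\C.
\end{equation}

\section{Abelian Varieties with Potentially Abelian Tate module}\label{sec: abelian}

Here we need only a standard piece of Clifford theory.

\begin{lem}\label{lem: monomial}
Let $M/E$ be cyclic, and let $Y$ be an irreducible representation of $G_{E}$ whose restriction to $G_{M}$ is a sum of characters. Then $Y$ is induced from a character of $G_{E'}$, for some $E\subseteq E'\subseteq M$.
\end{lem}

\begin{proof}
Choose a nonzero eigenspace of $G_{M}$ in $Y$ and let $G_{E'}$ be its stabilizer. Since $G_{M}$ acts on it by scalars and $G_{E'}/G_{M}$ is cyclic, it contains a $G_{E'}$-stable line. The translates of this line under $G_{E}/G_{E'}$ lie in distinct eigenspaces. Their sum is therefore direct, and it equals $Y$ by irreducibility.
\end{proof}

\begin{prop}\label{prop: DF}
Let $A/F$ be an abelian variety such that $A_{\Qbar}$ is isogenous to a product of CM abelian varieties, for instance a surface of type $\mathbf{D}$ or $\mathbf{F}$. Then $A$ satisfies the Sato-Tate conjecture.
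\end{prop}

\begin{proof}
The algebra $\cD$ contains $\Qbar^{\,2\dim A}$, whose idempotents split $V$ into $G_{L}$-stable lines. Apply Proposition \ref{prop: criterion} with $M=L$. If $L/E$ is cyclic, then by Lemma \ref{lem: monomial} every irreducible $G_{E}$-subrepresentation of $V^{\otimes n}$ is induced from a character, which is necessarily pure. It is good by Proposition \ref{prop: analytic} 1) and Lemma \ref{lem: induction} 1).
\end{proof}

\section{Abelian Surfaces potentially of $\GL_{2}$-type}\label{sec: GL2}

\subsection{Two-dimensional factors}

Throughout this subsection, $F_{0}/F$ is a finite Galois extension of totally real fields. We use the following theorem, with the terminology of \cite[\S 5.1]{BLGGT}.

\begin{thm}[{\cite[Theorem 5.4.1 and Lemma 2.2.2]{BLGGT}}]\label{thm: BLGGT}
Consider finitely many weakly compatible systems of irreducible representations of $G_{F_{0}}$, each with distinct Hodge-Tate numbers at every embedding. Assume that each is symplectic with totally odd multiplier or orthogonal with totally even multiplier, and that its multipliers form a weakly compatible system. Then there is a totally real field $M\supseteq F_{0}$, finite and Galois over $F$, over which all the systems are cuspidal automorphic. A member that remains irreducible on $G_{M}$ is also cuspidal automorphic over every $E$ with $F_{0}\subseteq E\subseteq M$ and $M/E$ cyclic.
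\end{thm}

The normalization of automorphy in \cite{BLGGT} differs from ours only by a contragredient and a twist by a real power of $|\det|$.

\begin{defn}
Let $e\in\cD$ be an idempotent with $e\cD e=\Qbar e$ and $\dim eV=2$. Let $\theta:G_{F_{0}}\to\cD^{\times}$ be a homomorphism with open kernel such that $\rho'(\sigma)=\theta(\sigma)^{-1}\rho(\sigma)$ is a representation of $G_{F_{0}}$ commuting with $e$. We call $W=eV$, with the action $\rho'$, a \emph{two-dimensional factor} of $A$ over $F_{0}$.
\end{defn}

We will have $\theta=1$ except for type $\mathbf{E}$. On $\ker\theta$ the representation $W$ is a direct summand of $V$, so $W$ is pure of weight $1$.

\begin{prop}\label{prop: factors}
1) If $W$ is a two-dimensional factor over $F_{0}$ and $E/F_{0}$ is finite, then the Zariski closure of the image of $G_{E}$ in $\GL(W)$ contains $\SL(W)$.

2) Given $n\geq0$ and finitely many such $W$, there is a finite Galois extension $M/F$ containing $F_{0}$ such that each $\Sym^{k}W|_{G_{E}}$ is cuspidal whenever $k\leq n$, $F_{0}\subseteq E\subseteq M$ and $M/E$ is cyclic.
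\end{prop}

\begin{proof}
1) On every sufficiently small open subgroup, $W$ is semisimple and has only scalar endomorphisms, by \eqref{eq: Faltings} and $e\cD e=\Qbar e$. So the identity component of the Zariski closure acts irreducibly. A connected algebraic subgroup of $\GL_{2}$ that does not contain $\SL_{2}$ is solvable, and so preserves a line. This proves 1).

2) Choose a number field $N\subset\Qbar$ such that $e$ and the values of $\theta$ lie in $\End(A_{\Qbar})\otimes N$. For every prime $p$ and every place $\lambda\mid p$ of $N$, the same formula defines an action of $G_{F_{0}}$ on $W_{\lambda}=e(V_{p}(A)\otimes\overline{N}_{\lambda})$. This space is two-dimensional, because the trace of an endomorphism on $V_{p}(A)$ is an integer independent of $p$. We check three properties.

\emph{Compatibility.} Let $v$ be a place of good reduction at which $\theta$ is unramified. If $v\nmid p$, then $W_{\lambda}$ is unramified at $v$, and the trace of $\Frob_{v}^{j}$ on it is the trace of $e\,\theta(\Frob_{v})^{-j}\Frob_{v}^{j}$ on $V_{p}(A)\otimes\overline{N}_{\lambda}$. For $j=1,2$, this operator is a fixed $N$-linear combination of geometric endomorphisms of the reduction of $A$ at $v$. So the characteristic polynomial of $\Frob_{v}$ has coefficients in $N$ and is independent of $\lambda$. Since $W_{\lambda}$ is a summand of the Tate module on $\ker\theta$, it is de Rham above $p$, and crystalline at such $v$ if $v\mid p$.

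\emph{Hodge-Tate numbers.} For the same reason, the Hodge-Tate numbers of $W_{\lambda}$ lie in $\{0,-1\}$, where $-1$ is that of the cyclotomic character. As $F_{0}$ is totally real, the Hodge-Tate character $\det W_{\lambda}$ is a finite order character times an integral power of the cyclotomic character. Frobenius eigenvalues have absolute value $q_{v}^{1/2}$, so the exponent is $1$. Hence the two numbers are $0$ and $-1$ at every embedding.

\emph{Oddness.} Let $c\in G_{F_{0}}$ be the complex conjugation attached to some embedding $\Qbar\hookrightarrow\C$, and form $H=H_{1}(A(\C),\Q)$ using that embedding. Then $c$ acts on $V_{p}(A)=H\otimes\Q_{p}$ through an involution $c_{H}$ of $H$ that exchanges the two Hodge summands of $H\otimes\C$. If $c$ acted on $W_{\lambda}$ by a scalar, we would have $\theta(c)^{-1}c_{H}e=\pm e$ on $H\otimes N$, and hence on $H\otimes\C$. The left side exchanges the Hodge summands and the right side preserves them, which is absurd as $e\neq0$. So $\det W_{\lambda}(c)=-1$.

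It follows that $(\Sym^{k}W_{\lambda})_{\lambda}$ is a weakly compatible system with Hodge-Tate numbers $0,-1,\dots,-k$. It is symplectic for odd $k$ and orthogonal for even $k$, with multiplier $(\det W_{\lambda})^{k}$, which has the required sign. The proof of 1) applies to every $\lambda$, so its members are irreducible on every open subgroup. Now apply Theorem \ref{thm: BLGGT}.
\end{proof}

\subsection{Type $\mathbf{B}$}

Assume that $A$ is of type $\mathbf{B}$ and that $L$ is totally real. Here $\cD=\Qbar e_{1}\times\Qbar e_{2}$, so $[L:F]\leq2$, and any element of $G_{F}\setminus G_{L}$ exchanges $e_{1}$ and $e_{2}$. Put $W_{i}=e_{i}V$. The Rosati involution is positive, hence trivial on $\R\times\R$. So the $W_{i}$ are orthogonal for the Weil pairing, and each is a symplectic plane. Thus they are two-dimensional factors over $L$, with $\theta=1$ and $\det W_{i}=\chi$.

\begin{lem}\label{lem: Goursat}
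The identity component $G^{0}$ of $G$ contains $\SL(W_{1})\times\SL(W_{2})$.
\end{lem}

\begin{proof}
Let $\mathfrak{g}$ be the reductive Lie algebra of $G$. By Proposition \ref{prop: factors} 1), $[\mathfrak{g},\mathfrak{g}]\subseteq\mathfrak{sl}(W_{1})\times\mathfrak{sl}(W_{2})$ surjects onto both factors. If the inclusion is strict, then by Goursat's lemma $[\mathfrak{g},\mathfrak{g}]$ is the graph of an isomorphism, which is conjugation by a linear isomorphism $f:W_{1}\to W_{2}$. The centre of $\mathfrak{g}$ acts on $W_{1}$ and $W_{2}$ by scalars, and these agree because $\det W_{1}=\det W_{2}$. So $f$ commutes with $G^{0}$, and hence with an open subgroup of $G_{L}$. This contradicts \eqref{eq: Faltings}.
\end{proof}

\begin{prop}\label{prop: B}
If $A$ is of type $\mathbf{B}$ and $L$ is totally real, then $A$ satisfies the Sato-Tate conjecture.
\end{prop}

\begin{proof}
We apply Proposition \ref{prop: criterion}. Given $n$, take the field $M$ of Proposition \ref{prop: factors} for $W_{1}$ and $W_{2}$. Let $F\subseteq E\subseteq M$ with $M/E$ cyclic, and put $E'=EL$. By the Clebsch-Gordan formula, $V^{\otimes n}|_{G_{E'}}$ is a direct sum of representations
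\[
\Sym^{a}W_{1}\otimes\Sym^{b}W_{2}\otimes\chi^{j},\qquad a+b+2j=n,\quad a,b,j\geq0.
\]
By Lemma \ref{lem: Goursat} these are irreducible, and distinct pairs $(a,b)$ give non-isomorphic representations. They are good by Proposition \ref{prop: analytic} 2). This settles the case $E'=E$.

Otherwise, let $\sigma\in G_{E}\setminus G_{E'}$, so that $W_{1}^{\sigma}\cong W_{2}$. Let $Y$ be an irreducible $G_{E}$-subrepresentation of $V^{\otimes n}$. If $Y|_{G_{E'}}$ is reducible then, the index being $2$, $Y$ is induced from one of the representations above. It is then good by Lemma \ref{lem: induction} 1). If $Y|_{G_{E'}}$ is irreducible, it is itself one of them, and $a=b$ because it is isomorphic to its $\sigma$-conjugate. Proposition \ref{prop: analytic} 3) then applies to $Y\otimes\chi^{-j}$, with $S=\Sym^{a}W_{1}$.
\end{proof}

\begin{rem}
Asai $L$-functions enter only in the last sentence, and they are not a cost of our reduction. A representation induced from a field containing $L$ has trace zero at the places inert in $L$. So a descent by Brauer's theorem also has to include fields $E$ that do not contain $L$. These fields are not discussed in the proof of \cite[Proposition 24]{Joh}. We have treated them as N.~Taylor does when $L$ is a CM field \cite[Theorem 3.4]{Tay}.
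\end{rem}

\subsection{Types $\mathbf{C}$ and $\mathbf{E}$}

Assume now that $A$ is of type $\mathbf{C}$ or $\mathbf{E}$ and that $F$ is totally real. The next lemma lets us treat the two types together.

\begin{lem}\label{lem: WU}
We have $V\cong W\oplus U$ or $V\cong W\otimes U$, where $W$ is a two-dimensional factor over $F$, and $U$ is a pure representation of $G_{F}$ that becomes a sum of characters over an extension $F_{1}/F$ of degree at most $2$.
\end{lem}

\begin{proof}
For type $\mathbf{C}$ we have $\End(A_{\Qbar})\otimes\Q=\Q\times K$, with $K$ imaginary quadratic. The idempotent $e=(1,0)$ is fixed by $G_{F}$, and $[L:F]\leq2$. Take $\theta=1$, $W=eV$, $U=(1-e)V$ and $F_{1}=L$.

For type $\mathbf{E}$, identify $\cD$ with $M_{2}(\Qbar)$. The Galois action on $\cD$ is a homomorphism $G_{F}\to\PGL_{2}(\Qbar)$ with kernel $G_{L}$. By a theorem of Tate \cite[\S 6]{Ser3}, every continuous homomorphism $G_{F}\to\PGL_{2}(\C)$ lifts to a representation $G_{F}\to\GL_{2}(\C)$ with open kernel. Let $\theta$ be such a lift. Its values have finite order and are scalar multiples of algebraic matrices, so they lie in $\cD^{\times}$. By construction $\rho'(\sigma)=\theta(\sigma)^{-1}\rho(\sigma)$ commutes with $\cD$. Therefore
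\[
\rho'(\sigma)\rho'(\tau)=\theta(\tau)^{-1}\rho'(\sigma)\rho(\tau)=\rho'(\sigma\tau).
\]
Let $e\in\cD$ be an idempotent of rank one. As a $\cD$-module, $V\cong eV\otimes\C^{2}$. So $W=eV$ is a two-dimensional factor and $V\cong W\otimes U$, where $U=\C^{2}$ with the action $\theta$.

Finally, $\Gal(L/F)$ embeds in $\operatorname{Aut}M_{2}(\R)=\PGL_{2}(\R)$. A finite subgroup of this group is conjugate into ${\rm O}(2)/\{\pm1\}$, so $\Gal(L/F)$ has a cyclic subgroup $\Gal(L/F_{1})$ of index at most $2$. The finite group $\theta(G_{F_{1}})$ is cyclic modulo scalars, hence abelian.
\end{proof}

\begin{prop}\label{prop: CE}
If $A$ is of type $\mathbf{C}$ or $\mathbf{E}$ and $F$ is totally real, then $A$ satisfies the Sato-Tate conjecture.
\end{prop}

\begin{proof}
We again apply Proposition \ref{prop: criterion}. Given $n$, take the field $M$ of Proposition \ref{prop: factors} for the factor $W$ of Lemma \ref{lem: WU}. Let $F\subseteq E\subseteq M$ with $M/E$ cyclic. By the Clebsch-Gordan formula, $V^{\otimes n}|_{G_{E}}$ is a direct sum of representations $\Sym^{k}W\otimes T$, where $k\leq n$ and $T$ is an irreducible $G_{E}$-constituent of some $(\det W)^{j}\otimes U^{\otimes b}$.

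The first factor is cuspidal by the choice of $M$. The second is a sum of characters on $G_{EF_{1}}$. By Lemma \ref{lem: monomial} it is a character or is induced from a character of a quadratic extension, so it is cuspidal as well.

The commutator subgroup of $G_{EF_{1}}$ acts trivially on $T$, and its image in $\SL(W)$ is Zariski dense by Proposition \ref{prop: factors} 1). Hence every $G_{E}$-stable subspace of $\Sym^{k}W\otimes T$ has the form $\Sym^{k}W\otimes T'$, with $T'\subseteq T$ stable under $G_{E}$. So $\Sym^{k}W\otimes T$ is irreducible, and it is good by Proposition \ref{prop: analytic} 2).
\end{proof}

This completes the proof of Theorem \ref{thm: main}.

\end{document}
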